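# A single effective temperature for aging mixtures of spheres in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the aging equations of a mixture of repulsive spheres in infinite dimensions, where dynamical mean field theory is exact. We prove that in every regular solution with one slow time scale the slow response of a particle is proportional to its slow mean square displacement, with a ratio $m$ common to all species. This relation was observed by Parisi in simulations of binary mixtures and is usually put into the theory as an ansatz. We show that any other behaviour would produce entropy in the collisions, which self-consistency forbids. Explicit equations for $m(T)$ follow.

Mean field glasses quenched below their dynamical transition are expected to violate the fluctuation dissipation theorem (FDT) in an orderly way [1]. Parisi tested this on a binary mixture of soft spheres [2]. He found that the response to a force, plotted against the mean square displacement, consists of two straight lines, of slopes $1$ and $m\approx T/T_c$, and he asked for an analytic theory of $m(T)$. Later simulations of other mixtures confirmed the two slopes, although with $T/m$ above $T_c$ [3], and found equal slopes for different species [4].

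The dynamics of spheres is now known exactly in the limit of infinite dimension [5, 6]. The closest work to ours is that of Altieri, Biroli and Cammarota [7], who developed the theory of aging for self-consistent equations of this type and applied it to spin models. They *assume* that the slow correlation and response obey the FDT at one effective temperature. The same assumption underlies the recent classification of aging in mixed spherical models [8]. Arguments based on thermometers, symmetry and stochastic stability support it [9–11], but they do not exclude other solutions of the equations.

For a particle of species $i$ in dimension $d$, with $\ell$ a reference diameter, we set
$$\Delta_i(t,t_w)=\frac{d}{2\ell^2}\langle|\mathbf x(t)-\mathbf x(t_w)|^2\rangle .$$
We call $G_i(t,t')$ the response of one component of $d\,\mathbf x/\ell$ to its conjugate force, and $R_i(t,t_w)=\int_{t_w}^tG_i\,dt'$. The FDT reads $TR_i=\Delta_i$. Out of equilibrium the slope $T\,\partial R_i/\partial\Delta_i$ could depend both on the displacement and on the species.

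The purpose of this note is to prove that on the slow scale it depends on neither. We keep the usual hypothesis that aging has a scaling form with one slow scale. We make no assumption of proportionality between slow response and slow displacement.

We consider $n$ species with Brownian dynamics, started from random positions. Two particles at distance $\ell(1+h/d)$ interact through $v_{ij}(h)=v_{ji}(h)$. Initially a particle has $d\,\varphi_je^h\,dh$ neighbours of species $j$ in the interval $dh$, which defines the densities $\varphi_j>0$. Each $v_{ij}$ is convex, non-increasing, non-negative and not identically zero, and it is $O(e^{-\alpha h})$ at large $h$ for some $\alpha>1$. Soft spheres with potential $(\sigma_{ij}/r)^{\alpha d}$ and $\sigma_{ij}=\ell(1+a_{ij}/d)$ give
$$v_{ij}(h)=e^{-\alpha(h-a_{ij})}. \tag{1}$$
The model of [2] has $\alpha=12/3=4$. Harmonic and hard spheres also belong to the class.

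The equations of [6] extend to mixtures by adding indices, since different pairs are independent in the cavity construction. The gap of a pair $ij$ obeys
$$h(t)=\eta(t)+\int_0^t(G_i+G_j)(t,t')F(t')\,dt',\qquad F=-v_{ij}'(h).$$
Here $\eta(t)=u+W(t)+(\Delta_i+\Delta_j)(t,0)$ is the gap in the absence of the direct force. The initial gap $u$ has weight $e^udu$, and $W$ is a centred Gaussian process whose increments have variance $2(\Delta_i+\Delta_j)$. Let $N_{ij}=\langle F(t)F(t')\rangle$ and $M_{ij}=\langle\delta F(t)/\delta\eta(t')\rangle$, the instantaneous part included. One coordinate of a particle obeys
$$\dot x(t)=-\sum_j\varphi_j\int_0^t M_{ij}(t,t')\,[x(t)-x(t')]\,dt'+\Xi(t)+\text{thermal noise},$$
where $\Xi$ is Gaussian with covariance $\sum_j\varphi_jN_{ij}$. We have rewritten the restoring force of [6] using $\int M_{ij}\,dt'=-\langle F\rangle$, which holds because a constant shift of $\eta$ is a shift of $u$.

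We now separate the time scales in the standard way [1, 7]. At finite $t-t_w$ the FDT holds, and $\Delta_i$ rises to a plateau $T\chi_i$. Beyond the plateau
$$\Delta_i=T\chi_i+\gamma_i(\tau),\qquad R_i=\chi_i+\int_0^\tau r_i ,$$
where $\tau=s(t)-s(t_w)$ and $s$ is a slow time ($s=\ln t$ for simple aging).

For a pair we drop the indices and write $\chi=\chi_i+\chi_j$, $\gamma=\gamma_i+\gamma_j$ and $r=r_i+r_j$. The fast part of $\eta$ has variance $T\chi$, and mean $T\chi/2$ so as to preserve the weight $e^\eta d\eta$. Equilibration of the fast motion therefore replaces the force by $f=-U'$, where
$$e^{-U(z)/T}=\mathbb E\,\exp\!\big[-v(z+T\chi/2+\sqrt{T\chi}\,\xi)/T\big] \tag{2}$$
and $\xi$ is a standard normal variable. The slow gap obeys
$$z(s)=\eta(s)+\int_{-\infty}^s r(s-s')F(s')\,ds',\qquad F(s)=f(z(s)). \tag{3}$$
From now on $\eta(s)=u+W(s)+\gamma(s)$, with $\gamma$ even, $W(0)=0$ and $\mathbb E[W(s)-W(s')]^2=2\gamma(s-s')$.

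We call $Q$ the measure on the paths $\eta$ obtained from $e^udu$ and the law of $W$, and $\langle\cdot\rangle$ the integral over $Q$. This infinite measure is invariant under time reversal and under time translations [12]. We call $P$ the resulting measure on the paths $z$. Each path is one collision: $z\to+\infty$ at both ends.

Let $\mu$ be a signed measure with zero mass and finite first moment, and let $k=c-\gamma*\mu$. Apply the Cameron–Martin formula to $k-k(0)$ and shift $u$ by $k(0)$. This shows that the image of $Q$ under $\eta\to\eta+k$ has density
$$\exp\Big[\int\eta\,d\mu-c+\tfrac12\iint\gamma(s-s')\,\mu(ds)\mu(ds')\Big]. \tag{4}$$
The slow kernels are $N(\tau)=\langle F(0)F(\tau)\rangle$ and $M$. The latter is defined by requiring that, for these shifts, the first order change of $\langle F(0)\rangle$ be $\int_{[0,\infty)}k(-\tau)M(d\tau)$. In particular $\int M=-\langle F\rangle$.

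Write $\int_\omega=\int d\omega/2\pi$, a tilde for Laplace transforms, and $\hat k(\omega)=\tilde k(-i\omega)=\int e^{i\omega\tau}k\,d\tau$. Define even functions $S_i$ and $Y_i$ by
$$\gamma_i(\tau)=\int_\omega S_i\,(1-\cos\omega\tau),\qquad r_i(\tau)=\int_\omega Y_i\,S_i\,\omega\sin\omega\tau\quad(\tau>0).$$
Thus $TY_i(\omega)=2T\,\mathrm{Im}\,\hat r_i/(\omega S_i)$ is the fluctuation dissipation ratio at frequency $\omega$. For a pair, $S=S_i+S_j$ and $Y=(S_iY_i+S_jY_j)/S$.

On the slow scale $\dot x$ and the fast noises drop out of the one-particle equation. We are left with the **aging equations**
$$\frac1{\chi_i+\tilde r_i(p)}=\sum_j\varphi_j\big[\tilde M_{ij}(0)-\tilde M_{ij}(p)\big],\qquad S_i=|\chi_i+\hat r_i|^2\sum_j\varphi_j\hat N_{ij}. \tag{5}$$
The separation of scales leading to (2), (3) and (5) is our physical hypothesis. The theorem below is a mathematical statement about these equations.

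A *symbol of order $a$* is a smooth function whose $k$-th derivative is $O((1+|\omega|)^{a-k})$ for every $k$. We call a solution *regular* if, for some $0<b\le1$:

- **(R1)** $D_i=\omega^2S_i$ is a positive symbol of order $1-b$, and $D_i\sim B_i|\omega|^{1-b}$ at infinity with $B_i>0$.
- **(R2)** $r_i\ge0$, and for some $y_i>0$ the function $Y_i-y_i$ is a symbol of order $-\kappa$, where $\max(0,1-3b/2)<\kappa<1$.
- **(R3)** Each $M_{ij}$ is a finite signed measure with finite first moment.

By (R1), $\gamma_i$ leaves the plateau as $\tau^b$ and is linear at large $\tau$. For simple aging this is the logarithmic growth seen in [2].

Condition (R2) asks that the ratio have a limit near the plateau, possibly a different one for each species. It allows any smooth variation at lower frequencies. With the usual short time expansions in powers of $\tau^b$, the required rate is automatic when $b>2/5$. For hard spheres at the dynamical transition, $b\simeq0.63$ [13].

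**Theorem.** *For every regular solution of the aging equations there is one number $y>0$ such that $r_i=y\gamma_i'$ for all species. The slow gap of a pair has density $e^{z-yU_{ij}(z)}$, and*
$$\frac1{\chi_i}=y\sum_j\varphi_j\int dz\,e^{z-yU_{ij}}\,U_{ij}'^{\,2}, \tag{6}$$
$$\frac{B_i}{\chi_i^2}=\sum_j\varphi_j\,(B_i+B_j)\int dz\,e^{z-yU_{ij}}\,U_{ij}''^{\,2}. \tag{7}$$

With $m=Ty$, the theorem gives the broken line of [2]:
$$TR_i=\begin{cases}\Delta_i,&\Delta_i\le T\chi_i,\\[2pt] T\chi_i+m\,(\Delta_i-T\chi_i),&\Delta_i\ge T\chi_i.\end{cases}$$
Equation (7) says that a positive matrix has largest eigenvalue one. So (6) and (7) are $n+1$ equations for the $\chi_i$ and $m$.

The proof follows the logic of Boltzmann's H-theorem, applied to the slow motion. We first collect some bounds.

Put $\nu(z)=\min(1,e^{-\alpha z})$. The function $f$ is positive and satisfies
$$-1/\chi\le f'<0,\qquad |f'|+|f''|\le C\nu,\qquad f\le C(1+|z|)\,\nu .$$
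Indeed $U''$ and $U'''$ are given by the second and third cumulants of a measure more log-concave than the Gaussian in (2). Moreover $1-e^{-U/T}$ is a Gaussian average of a function bounded by $Ce^{-\alpha h}$, which controls the tails.

The Fourier transform of a symbol of order $a$ is smooth away from $0$ and rapidly decreasing. It is $O(|\tau|^{-1-a})$ if $a>-1$, and integrable if $a<0$. The constants depend only on the symbol bounds [14]. Hence $r'$ is rapidly decreasing and $O(\tau^{b-2})$, and, with $r=0$ for negative times,
$$0\le r\le C(1+\tau^{b-1}),\qquad \|r(\cdot+\tau)-r\|_{L^1}\le C\max(\tau^{3b/4},\tau). \tag{8}$$
For $b=1$ the first bound follows by splitting the frequency integral at $1/\tau$.

Fix $\theta<b/2$ with $3\theta+\kappa>1$. Call a family of paths *tame* if, with common constants,
$$\eta(s)\ge c|s|-C,\qquad |\eta(s')-\eta(s)|\le C(1+|s|)\,|s'-s|^\theta\quad\text{for }|s'-s|\le1 .$$
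Almost every $\eta$ is tame, because $\gamma$ grows linearly, $W$ grows sublinearly, and $W$ has Gaussian Hölder norms on unit intervals.

**Lemma 1.** *For tame $\eta$, equation (3) has a unique continuous solution with integrable force, and $z\ge\eta$. The same holds if the force acts only during a time window.*

*Suppose that the paths $\eta$ converge locally uniformly in a tame family, that the kernels $r$ converge in $L^1$ distance with (8) holding uniformly, and that the windows converge. Then the solutions converge locally uniformly in a tame family.*

*For each $k\ge1$,*
$$\big\langle[\nu(z(0))+\nu(z(\tau))]\,|z(\tau)-z(0)|^k\big\rangle\le C_k\max(\tau^{kb/2},\tau^k). \tag{9}$$
*The increments of $z-\eta$ are $O(\tau^{3b/4})$ in $L^k(Q)$ as $\tau\to0$.*

*Proof.* Since $r,f\ge0$, we have $z\ge\eta$, and so $0\le F\le f(\eta)\le Ce^{-c|s|}$. By (8), $z-\eta$ is bounded and Hölder with exponent $3b/4$, uniformly in the family.

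On a finite window (3) is a standard Volterra equation with Lipschitz $f$. Compactness then gives existence on the line, and it gives continuity once uniqueness is known. The difference $e$ of two solutions is bounded and satisfies $|e|\le C\,r*(\nu(\eta)|e|)$. This is a contraction on a half line $(-\infty,-L]$ for large $L$, and then on successive short intervals. Hence $e=0$.

The bound on the increments of $z-\eta$ follows from (8), Minkowski's inequality and $\langle f(\eta(s))^k\rangle=\int e^uf(u)^kdu<\infty$. For (9), use also $\nu(z)\le\nu(\eta)$, the finiteness of $\int e^u\nu\,du$, and the Gaussian increments of $\eta$. The term containing $\nu(\eta(\tau))$ is treated by time reversal. ∎

Uniqueness makes $P$ stationary. The function $N$ is positive definite and decays exponentially, since $f(x)\le Ce^{-x/2}$ gives $N(\tau)\le Ce^{-\gamma(\tau)/4}$. Thus $\hat N$ is bounded, integrable and non-negative.

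The next lemma shows that the species agree near the plateau.

**Lemma 2.** *All the $y_i$ have the same value $y$. With $g_{ij}=\langle f'(z)^2\rangle_{ij}$,*
$$\frac1{\chi_i}=-\sum_j\varphi_j\langle f+f'\rangle_{ij},\qquad \frac{B_i}{\chi_i^2}=\sum_j\varphi_j\,g_{ij}\,(B_i+B_j). \tag{10}$$

*Proof.* As $\tau\to0$, Lemma 1 and Taylor's formula give
$$N(0)-N(\tau)=\tfrac12\langle[F(\tau)-F(0)]^2\rangle=\tfrac12\langle f'(z(0))^2\,W(\tau)^2\rangle+o(\tau^b).$$
The normal variable $W(\tau)/\sqrt{2\gamma(\tau)}$ has covariance $O(\tau^{b/2})$ with each fixed $W(s)$. Its square therefore tends weakly to $1$ in $L^2$. Testing against the bounded variable $\int e^uf'(z(0))^2du$, we get $N(0)-N(\tau)\sim g\gamma(\tau)$.

Now integrate the second equation in (5) against $1-\cos\omega\tau$. Bounded frequencies contribute $O(\tau^2)$, and $\hat r_i\to0$ at infinity. This gives the second equation in (10).

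Next, linearize (3) for a smooth shift supported in $(-1,1)$. The Neumann series converges uniformly because $f'$ is bounded. It shows that near zero $M$ consists of $\langle f'\rangle\delta_0$ and the density
$$\langle f'(z(0))f'(z(-\tau))\rangle\,r(\tau)+O(\tau^{2b-1})=g\,r(\tau)+o(\tau^{b-1}).$$
So $\tilde M(p)=\langle f'\rangle+g\,\tilde r(p)+o(p^{-b})$ as $p\to+\infty$. Also
$$\tilde r_i(p)=\int_\omega \frac{Y_iD_i}{p^2+\omega^2}\sim c_b\,y_iB_i\,p^{-b},$$
where $c_b$ depends only on $b$.

At order $p^0$, the first equation in (5) gives the first equation in (10). At order $p^{-b}$, it shows that the vector $(y_iB_i)$ solves the same linear system as $(B_i)$. Both are positive eigenvectors of a matrix with positive entries. By the Perron–Frobenius theorem they are proportional. ∎

It follows that $Y-y$ is a symbol of order $-\kappa$ for every pair. Define $\Phi$ by
$$\omega\,[Y(\omega)-y]=2\int_0^\infty\Phi(\tau)\sin\omega\tau\,d\tau .$$
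Then $\Phi$ is continuous for $\tau>0$, rapidly decreasing, and $O(\tau^{\kappa-2})$. Our task is to show that $\Phi=0$.

On differentiable paths, the operator with multiplier $i\omega Y$ is
$$\mathcal Dz(s)=y\dot z(s)+\int_0^\infty\Phi(\tau)\,[z(s+\tau)-z(s-\tau)]\,d\tau .$$
The entropy produced in a bath whose temperature depends on frequency was identified in [15] as $\int F\,\mathcal Dz\,ds$. Our paths are too rough for this expression. For smooth collisions, however, the term $y\dot z$ integrates to zero. After a shift of $s$, and using $\int[U(z(s+\tau))-U(z(s))]\,ds=0$, the remainder becomes
$$A(z)=\int_0^\infty d\tau\,\Phi(\tau)\int ds\,E\big(z(s),z(s+\tau)\big), \tag{11}$$
$$E(x,x')=(x'-x)\,[f(x)+f(x')]-2\int_x^{x'}f .$$
This is twice the error of the trapezoidal rule, so
$$|E|\le C\,[\nu(x)+\nu(x')]\,|x'-x|^3 .$$
A similar cubic cancellation appears in the proof of energy conservation for Hölder continuous flows [16].

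Since $3\theta+\kappa>1$, the integral (11) converges absolutely on tame paths. By dominated convergence it is continuous along locally uniformly convergent tame sequences. It changes sign under the reversal $z(s)\to z(-s)$.

We write $P^*$ for the reversal of $P$. The next lemma is a relation of Crooks type [17] for one collision.

**Lemma 3.** $P^*=e^{-A}P$.

*Proof.* We prove the identity for a regularized problem, and then remove the regularization.

*Regularization.* Replace $D=\omega^2S$ by $D_\epsilon=D/(1+\epsilon^2\omega^2)$, keeping $Y$ fixed. The process $W_\epsilon$ is obtained by averaging $W$ over the past with an exponential kernel, and it is continuously differentiable. The kernel $r_\epsilon$ is obtained by convolving the odd extension of $r$ with $e^{-|\tau|/\epsilon}/2\epsilon$. It is non-negative for $\tau>0$, vanishes at $0$, satisfies (8) uniformly, and $\|r_\epsilon-r\|_{L^1}\to0$.

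Next add to $W_\epsilon$ an independent Brownian motion, so that $D_\epsilon$ becomes $D_\epsilon+\delta$, and leave $r_\epsilon$ unchanged. In both steps the drift of $\eta$ is adjusted accordingly. The resulting paths form a tame family.

The kernel $r_\epsilon$, extended by zero, is now a shift of the type (4), with
$$\hat\mu=\omega^2\hat r_\epsilon/(D_\epsilon+\delta).$$
To see this, note that $r_\epsilon''=r_\epsilon'(0^+)\delta_0+\epsilon^{-2}(r_\epsilon-r)$ is a rapidly decreasing measure of zero mass. Also $1/(D_\epsilon+\delta)$ is a constant plus a symbol of negative order.

*A finite number of kicks.* Let the force act at the points $s_l$ of a symmetric grid in $[-L,L]$, with spacing $\lambda$:
$$z=\eta+\sum_lF_l\,r_\epsilon(\cdot-s_l),\qquad F_l=\lambda f(z(s_l)).$$
The $l$-th kick does not change the path at or before $s_l$. Conditionally on the value at $s_l$, it is a fixed shift, and (4) applies with $s_l$ as origin of time. Composing the kicks in order, we find that the law of $z$ has density
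$$\exp\Big[\sum_lF_l\Big(\int z(s_l+s)\,\mu(ds)-c\Big)-\frac12\sum_{l,l'}F_lF_{l'}\,\Gamma(s_l-s_{l'})\Big]$$
with respect to the regularized $Q$. Here
$$\Gamma(\tau)=-\iint\gamma_{\epsilon,\delta}(\tau+s-s')\,\mu(ds)\mu(ds')$$
is even. Only the term containing $z(s_l+s)$ changes under reversal. So the lemma holds with $A$ replaced by $\sum_lF_l\,\mathcal D_\delta z(s_l)$, where
$$\mathcal D_\delta z(s)=\int[z(s+s')-z(s-s')]\,\mu(ds').$$
The multiplier of $\mathcal D_\delta$ is $i\omega YD_\epsilon/(D_\epsilon+\delta)$.

*Passing to limits.* The identity survives any limit in which the paths converge locally uniformly and the functionals converge, almost everywhere, to a functional that is odd under reversal. Take a bounded continuous test function $H\ge0$ which vanishes unless $z(0)\le c$. Since $z(0)\ge u$, only the region $u\le c$ contributes, and it has finite measure. Dominated convergence on one side and Fatou's lemma on the other give $e^{-A}P\le P^*$. Reversing this inequality gives the opposite one.

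We use this principle four times.

(i) Let $\lambda\to0$. The sums converge to integrals, by the compactness argument of Lemma 1.

(ii) Let $\delta\to0$. We claim that $\mathcal D_\delta z_\delta\to\mathcal Dz$ in $L^2[-L,L]$, almost everywhere along a subsequence. The path has four non-constant parts:

- For $W_\epsilon$, the mean square error is $\int_\omega Y^2D_\epsilon\,\delta^2/(D_\epsilon+\delta)^2$, which tends to zero.
- The Brownian part contributes a variance at most $\int_\omega Y^2\min(\delta,D_\epsilon)$, which also tends to zero.
- The drift gives $r_\epsilon(s)-r_\epsilon(-s)$ for every $\delta$.
- For $r_\epsilon*F$, the derivative $r_\epsilon'*F$ converges in $L^2$, and the multipliers $YD_\epsilon/(D_\epsilon+\delta)$ converge boundedly.

Hence the process with smoothing $\epsilon$ and window $[-L,L]$ satisfies
$$P_{\epsilon,L}^*=\exp\Big[-\int_{-L}^LF\,\mathcal Dz\,ds\Big]\,P_{\epsilon,L}. \tag{12}$$

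(iii) Let $L\to\infty$. The local part of the integral is $y[U(z(-L))-U(z(L))]$, which tends to zero. The other part tends to (11) by dominated convergence, since $\dot z$ grows at most polynomially and $F$ decays exponentially, uniformly in $L$.

(iv) Let $\epsilon\to0$. We kept $Y$ fixed, so the functional (11) does not depend on $\epsilon$. Lemma 1 and the continuity of $A$ complete the proof. ∎

**Proof of the theorem.** Consider the entropy production rate of the pairs $ij$,
$$\Sigma_{ij}=\int_0^\infty\Phi(\tau)\,\langle E(z(0),z(\tau))\rangle\,d\tau .$$
It converges absolutely by (9), because $3b/2+\kappa>1$.

*Each rate is non-negative.* Let $w(z)=\nu(z(0))/\int\nu(z(s))\,ds$. This weight is positive and invariant under reversal, and its time translates integrate to one. By stationarity $\Sigma_{ij}=\int wA\,dP$, with absolute convergence. Lemma 3 gives $\int wA\,dP=-\int wAe^{-A}dP$. Therefore
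$$\Sigma_{ij}=\frac12\int w\,A\,(1-e^{-A})\,dP\ \ge0, \tag{13}$$
with equality only if $A=0$ almost everywhere.

*Their weighted sum is non-positive.* Put $K(\tau)=\langle F(0)[z(\tau)-z(0)]\rangle$. Stationarity gives $\langle E(z(0),z(\tau))\rangle=K(\tau)-K(-\tau)$. Use (4) with $\mu=\delta_\tau-\delta_0$ for the part of $z$ coming from $\eta$, and (3) for the rest. We obtain
$$K(\tau)=\int[\gamma(s)-\gamma(s+\tau)]\,M(ds)+\int[r(\tau-s)-r(-s)]\,N(s)\,ds .$$
Its odd part is
$$K(\tau)-K(-\tau)=2\int_\omega J\sin\omega\tau,\qquad J=S\big[\tfrac12\omega Y\hat N-\mathrm{Im}\,\hat M\big].$$
By (R3), $J$ is $O(1/\omega)$ near zero, and it is integrable at infinity.

The symbols $\omega(Y-y)e^{-\omega^2/\Lambda^2}$ have order $1-\kappa$ uniformly in $\Lambda\ge1$. Their kernels obey the same bounds as $\Phi$ and converge to it for $\tau>0$. By (9) and dominated convergence,
$$\Sigma_{ij}=\lim_{\Lambda\to\infty}\int_\omega e^{-\omega^2/\Lambda^2}\,\omega\,(Y_{ij}-y)\,J_{ij}. \tag{14}$$

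Now take the imaginary part of the first aging equation and divide it by the second. For each $i$ and each $\omega\ne0$,
$$\sum_j\varphi_j\big[\tfrac12\omega Y_i\,\hat N_{ij}-\mathrm{Im}\,\hat M_{ij}\big]=0 .$$
In words, a particle exchanges no net heat with its neighbours at any slow frequency.

Multiply this by $\varphi_iS_i\,\omega(Y_i-y)$, sum over $i$, and symmetrize in $i,j$. With the identity
$$S_iY_i(Y_i-y)+S_jY_j(Y_j-y)=S_{ij}Y_{ij}(Y_{ij}-y)+\frac{S_iS_j}{S_{ij}}(Y_i-Y_j)^2$$
we find
$$\sum_{ij}\varphi_i\varphi_j\,\omega(Y_{ij}-y)J_{ij}=-\frac{\omega^2}2\sum_{ij}\varphi_i\varphi_j\frac{S_iS_j}{S_{ij}}(Y_i-Y_j)^2\hat N_{ij}\ \le0 .$$
By (14), $\sum\varphi_i\varphi_j\Sigma_{ij}\le0$. By (13), $A=0$ almost everywhere for every pair.

*Vanishing of $A$ forces $\Phi=0$.* Write $z[\eta]$ for the solution of (3). Every smooth compactly supported $k$ is a shift of the type (4), with $\hat\mu=\hat k/S$, so it preserves null sets. For almost every $\eta$ we therefore have $A(z[\eta+k])=0$ for a countable dense set of such $k$. By continuity the same holds for every bounded $\theta$-Hölder $k$.

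Fix such an $\eta$ and let $z=z[\eta]$. For smooth compactly supported $\psi$, we have $z+\psi=z[\eta+k]$ with
$$k=\psi-r*[f(z+\psi)-f(z)].$$
This $k$ is bounded and Hölder. So $A(z+\psi)=0$ for every such $\psi$.

Differentiate this identity along two bumps with disjoint supports, concentrated near $s$ and $s+\tau$. Since $\partial_x\partial_{x'}E=f'(x)-f'(x')$, we get
$$\Phi(\tau)\,[f'(x)-f'(x')]=0,$$
where $x$ and $x'$ are the values of $z+\psi$ at the two times. These values are arbitrary and $f'$ is not constant. Hence $\Phi=0$. Applied to the pairs $ii$, this gives $Y_i\equiv y$, that is, $r_i=y\gamma_i'$.

*The distribution of the gaps.* With $\Phi=0$, equation (12) says that the measure $e^{-yU(z(-L))}P_{\epsilon,L}$ is invariant under reversal. At time $-L$ the force has not yet acted, so its marginal there is $e^{z-yU(z)}dz$. The marginal at time $L$ is therefore the same.

Translate the window to $[-2L,0]$, then let $L\to\infty$ and $\epsilon\to0$. The extra weight is at most one and tends to one. By Lemma 1 and dominated convergence, $z(0)$ has density $e^{z-yU}$ under $P$.

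An integration by parts now gives $-\langle f+f'\rangle=y\langle U'^2\rangle$, and (10) becomes (6) and (7). ∎

The same $m$ governs the self scattering functions at every wavevector $k$. Since $x$ is Gaussian, their correlation is $e^{-k^2\Delta_i}$ and their response is $k^2e^{-k^2\Delta_i}G_i$.

For one species, (6) and (7) are the one step replica equations together with the vanishing of the replicon [13, 18, 19]. At $m=1$ they locate the dynamical transition $T_c$. That such equations follow from the ansatz is known [7, 10]. What is new here is that the ansatz is forced, both across frequencies and across species.

For the soft spheres (1) the temperature can be scaled out. Put $\rho_i=\chi_i/y$, and define $V(z;\rho)$ by
$$e^{-V/m}=\mathbb E\,\exp\!\big[-m^{-1}e^{-\alpha(z+m\rho/2+\sqrt{m\rho}\,\xi)}\big].$$
Let $I_1(\rho)=\int e^{z-V}V'^2dz$ and $I_2(\rho)=\int e^{z-V}V''^2dz$. Then $yU_{ij}(z)=V(z-a_{ij}-\alpha^{-1}\ln y;\ \rho_i+\rho_j)$, and (6) and (7) read
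$$(T/m)^{1/\alpha}=\rho_i\sum_j\varphi_je^{a_{ij}}\,I_1(\rho_i+\rho_j),$$
$$(T/m)^{1/\alpha}B_i=\rho_i^2\sum_j\varphi_je^{a_{ij}}(B_i+B_j)\,I_2(\rho_i+\rho_j).$$
For one species with $a_{11}=0$ and $\rho=2\rho_1$, this is a parametric formula for $m(T)$:
$$I_1(\rho)=\rho\,I_2(\rho),\qquad T=m\,\big[\varphi\rho\,I_1(\rho)/2\big]^\alpha .$$
The approximation $m=T/T_c$ of [2] amounts to neglecting the dependence of the bracket on $m$.

As $m\to0$, $V$ tends to $\min_h[(h-z)^2/2\rho+e^{-\alpha h}]$. Take $x=\rho\alpha^2e^{-\alpha h}$ at the minimum as integration variable, set $q=\rho\alpha^2$, and define
$$L_\pm(q)=\int_0^\infty x^{1-1/\alpha}(1+x)^{\pm1}\,e^{-x/\alpha-(x^2+2x)/2q}\,dx .$$
Along any branch on which $\rho$ has a finite positive limit, $m$ vanishes linearly with $T$:
$$m\simeq T/T_0,\qquad T_0=q\,\big[\varphi L_-(q)/2\alpha\big]^\alpha,\qquad L_+(q)=q\,L_-(q).$$
The last equation has a root $q>1$, because $L_+/L_-$ exceeds one and stays bounded as $q\to\infty$.

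The limits of the result should be kept in mind. It concerns infinite dimensions, and it is conditional on aging with one regular slow scale. We have not proved that such a solution exists at a given temperature, or that a quench reaches it. In some spherical models it gives way to a hierarchy of scales [8], and the same may happen for spheres at low temperature. Extending the entropy argument to each level of such a hierarchy is the natural next step.
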